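# Degree-of-Freedom of Modulating Information in the Phases of a Reconfigurable Intelligent Surface Under a Bandwidth Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how much spectral efficiency can be gained by modulating data in the phases of a reconfigurable intelligent surface (RIS). In discrete time, an $M$-antenna transmitter and an $N$-element RIS are known to achieve a degree-of-freedom (DoF) of $M+N/2$, given a generic direct path and $K\ge M+N/2$ receive antennas. A phase-only element cannot shape its pulses, however, so this gain may be paid for in bandwidth. We consider the continuous-time channel with the out-of-band power held at the noise level. We show that its DoF per unit bandwidth is exactly
$$M+N-\sqrt{N(M+N)/2}\quad\text{for }N\ge M,$$
and is $M$ for $N\le M$. When only the RIS carries data, we find the exact DoF for every $N$ and $K$ and for every spectral mask at least this strict. At the noise level and for $N\ge 2K$, it equals $N-\sqrt{K^2+(N-K)^2}$. We also show that the entire gain over passive beamforming vanishes as the mask tightens. The converse rests on an energy inequality for the zeros of waveforms that nearly share an envelope. The achievability scheme encodes data in the factors of a nearly constant polynomial.

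## I. Introduction

An RIS is an array of passive elements, each reflecting an incident wave with an adjustable phase. If the phases depend on the data, the surface becomes part of the transmitter. Cheng and Yu [1] quantified the benefit: each element adds one half of a DoF, until the receiver becomes the bottleneck.

This is a count per symbol in a discrete-time model. Converting such a count into spectral efficiency normally requires pulse shaping. An RIS element cannot do this, because its reflected waveform has the envelope of the incident waveform at every instant. Switching the phases at the symbol rate places a fixed fraction of the power outside the band. It is therefore unclear whether the additional DoF come from the surface or from additional bandwidth.

The goal of this paper is to settle this question. Part of the gain is real, and its size can be determined exactly.

### A. Prior Works

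Joint encoding by a transmitter and an RIS is studied for finite constellations in [2]. For $K$ receive antennas and a direct path of rank $r>0$, the DoF is found in [1] to be $\min(M+\frac N2,N+r,K)$. It is $\min(M+\frac N2-\frac12,N,K)$ without a direct path, and $\min(\frac N2,K)$ when the transmitter sends no data. Capacity bounds and transceivers for a single transmit antenna appear in [3], [4]. All these works use discrete-time models with no spectral constraint. The recent perspective [5] lists the limits of joint encoding under physical resource budgets among the open problems of the field.

The bandwidth cost of switching has been studied for spatial modulation with particular pulse shapes [6], [7]. Scalar constant-envelope signaling has been studied under Carson's rule [8] and for continuous-phase modulation [9]. These works do not cover an envelope that itself carries data, or an array of waveforms tied to such envelopes.

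Closest to our converse is the work of Mecozzi and Shtaif [10] on direct detection. They use the classical fact that band-limited waveforms with *exactly* the same envelope differ by reflections of their zeros, and so differ by at most one bit per sample. We count waveforms with *approximately* the same envelope. This count grows as a power of the signal-to-noise ratio (SNR).

Several tools are borrowed. Computing volumes of sets of polynomials in root coordinates is standard [11]. Our covering lemma is in the spirit of the Vitushkin–Yomdin theory [12] and uses Lelong's inequality [13]. The smearing of point charges goes back to Onsager [14].

### B. Main Contributions

Let $P$ be the SNR, and let the out-of-band fraction of the power be at most $P^{-\beta}$. The main results are as follows.

- For joint transmission with $\beta=1$ and $K\ge M+N/2$, we find the exact DoF. Modulating the phases helps if and only if $N>M$.
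- When only the RIS carries data, we find the exact DoF for all $N$, $K$ and $\beta\ge1$. For $\beta=1$ it stays below $K$ for every finite $N$.
- For joint transmission with any $\beta\ge1$, the DoF is at most $M+N/(2\beta)$. Strictly band-limited emissions therefore give no DoF gain over passive beamforming.
- For large surfaces, $N\ge2K\ge 2M$, we determine the joint DoF to within $2\beta MK/N$.

### C. Paper Organization and Notation

Section II gives the model. Sections III and IV state the DoF results, and Section V gives the modulation scheme. Section VI concludes. The converse is proved in the appendices.

Logarithms are natural, $\mathrm j=\sqrt{-1}$, and $h(\cdot)$ is differential entropy. For even $n$, $\mathcal P_n$ is the space of trigonometric polynomials $\sum_{|\nu|\le n/2}f_\nu e^{\mathrm j\nu\varphi}$. The norm $\|\cdot\|_1$ is the sum of the moduli of the coefficients, and $\|\cdot\|_2$ is the root mean square. Implied constants may depend on $M,N,K,\beta$ and the channel matrices, but not on $P$ or the block length.

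## II. System Model and Problem Formulation

### A. Channel Model

Let $\mathbf G\in\mathbb C^{N\times M}$, $\mathbf H\in\mathbb C^{K\times N}$ and $\mathbf F\in\mathbb C^{K\times M}$ be the channels to the RIS, from the RIS, and along the direct path. They are fixed and known. Time is normalized so that the allocated band is $[-\frac12,\frac12]$.

A codeword consists of a square-integrable waveform $\mathbf x(t)\in\mathbb C^M$ and measurable phases $\theta_1(t),\dots,\theta_N(t)$. As in [10], these are periodic, here with an odd period $T$. The phases may vary arbitrarily fast. The RIS radiates
$$\mathbf w(t)=\operatorname{diag}(e^{\mathrm j\theta_1(t)},\dots,e^{\mathrm j\theta_N(t)})\,\mathbf G\mathbf x(t).$$
Let $\Pi$ be the projection onto the band. The receiver observes
$$\mathbf Y_t=\sqrt P\,(\mathbf H\Pi\mathbf w+\mathbf F\Pi\mathbf x)(t)+\mathbf Z_t,\qquad t=1,\dots,T,$$
with independent noises $\mathbf Z_t\sim\mathcal{CN}(0,\mathbf I_K)$.

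### B. Power Constraint and Spectral Mask

With $\langle\cdot\rangle$ denoting the time average, we require
$$\mathbb E\langle\|\mathbf x\|^2\rangle\le1,\qquad \mathbb E\langle\|\mathbf x-\Pi\mathbf x\|^2+\|\mathbf w-\Pi\mathbf w\|^2\rangle\le P^{-\beta}.\tag{1}$$
The exponent $\beta\ge1$ is the leakage suppression in decibels divided by the SNR in decibels. At $\beta=1$, the leakage reaches neighboring bands at the noise level. The out-of-band received power is $O(1)$, so removing the receive filter would not change the DoF.

### C. Capacity and DoF

Define
$$C(P)=\limsup_{T\to\infty}\frac1T\sup I(\mathbf x,\boldsymbol\theta;\mathbf Y_1,\dots,\mathbf Y_T),\qquad \mathrm{DoF}=\lim_{P\to\infty}\frac{C(P)}{\log P}.$$
Upper and lower bounds on the DoF refer to the upper and lower limits.

In the *joint transmission* model, the supremum is over all input distributions satisfying (1). In the *deterministic $\mathbf x$* model, the waveform $\mathbf x$ may be optimized but carries no data.

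## III. DoF with Leakage at the Noise Level

### A. Joint Transmission

**Theorem 1.** *Let $\beta=1$ and $K\ge M+N/2$. For almost all $(\mathbf F,\mathbf G,\mathbf H)$, the DoF of joint transmission is*
$$D(M,N)=\begin{cases}M,&N\le M,\\[2pt] M+N-\sqrt{N(M+N)/2},&N\ge M.\end{cases}$$
*The upper bound holds for all $K,\mathbf F,\mathbf H$, provided that any $\min(M,N)$ rows of $\mathbf G$ are linearly independent.*

*Proof:* For $N\le M$, fixed phases achieve $M$. For $N\ge M$, achievability is shown in Section V-C. The converse is in Appendix C. ∎

The following values are for $M=2$.

| $N$ | 2 | 4 | 8 | 16 | 64 |
|---|---|---|---|---|---|
| DoF per symbol [1] | 3 | 4 | 6 | 10 | 34 |
| DoF per unit bandwidth | 2 | 2.54 | 3.68 | 6 | 20.04 |

The threshold $N>M$ comes from a conflict between the two inputs. A typical band-limited waveform has only boundedly many bits per sample of freedom once its envelope is fixed, so it leaves no DoF to the RIS. To make room for the RIS, the transmitter must use special waveforms and give up part of its own DoF. It pays this price once per antenna, and the RIS recovers it once per element.

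### B. Single Transmit Antenna without Direct Path

**Corollary 1.** *Let $\beta=1$, $M=1$, $\mathbf F=0$, $N\ge2$ and $K\ge(N+1)/2$. For almost all $(\mathbf G,\mathbf H)$, the DoF of joint transmission is $N-\sqrt{N(N-1)/2}$.*

*Proof:* Regard $w_1/G_{11}$ as the transmit signal and the first element as a direct path. This gives the model of Theorem 1 with $N-1$ elements. Conversely, that model is realized by fixing $\theta_1=0$. The masks differ by a constant factor, which affects none of the proofs. ∎

The corresponding discrete-time value is $(N+1)/2$.

## IV. DoF with Arbitrary Receiver and Stricter Masks

Define
$$D_\beta(N,K)=\max_{0\le d\le\min(N/2,K)}\Big\{d-\beta\Big[\sqrt{d^2+(N-d)^2}-(N-d)\Big]\Big\}.\tag{2}$$

### A. Deterministic Transmit Signal

**Theorem 2.** *For all $M,N,K$, all $\beta\ge1$, all $\mathbf F$, and almost all $(\mathbf G,\mathbf H)$, the DoF with deterministic $\mathbf x$ is $D_\beta(N,K)$. The upper bound holds for all channels.*

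*Proof:* See Section V-D and Appendix C. ∎

In (2), $d$ is the number of dimensions that the RIS uses, and it ranges up to the discrete-time DoF. The bracketed term is the cost of keeping those dimensions inside the band. In particular,
$$D_1(N,K)=N-\sqrt{K^2+(N-K)^2}\qquad\text{for }N\ge2K .$$
In discrete time, $2K$ elements emulate a full $K$-antenna transmitter. Under the mask, they achieve only $(2-\sqrt2)K$. A larger surface closes the gap at the rate $K^2/(2N)$.

### B. Joint Transmission

**Theorem 3.** *For $K\ge M$, $\beta\ge1$ and almost all channels, the DoF of joint transmission satisfies*
$$D_\beta(N,K)\le\mathrm{DoF}\le M+D_\beta(N,K-M)\le M+\frac N{2\beta}.$$
*The upper bounds hold for all channels. If $N\ge2K$, the first upper bound exceeds the lower bound by at most $2\beta MK/N$.*

*Proof:* The lower bound is Theorem 2. The remaining claims are proved in Appendix C. ∎

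A strictly band-limited system satisfies (1) for every $\beta$. Its DoF is thus at most $\min(M,K)$, which fixed phases already achieve when the direct path is generic.

## V. Modulating Information Through Phases

If two polynomials satisfy $ab\approx1$ on the unit circle, then $a\bar b$ has nearly unit modulus. Its bandwidth is only $\deg a+\deg b$. Moreover, a very small change in $ab$ can cause a much larger change in $a$. The scheme uses this sensitivity to carry data.

In this section $\varepsilon=c_0P^{-\beta/2}$ for a small constant $c_0$, $L=\log(1/\varepsilon)$, and $n=L^4+O(1)$ is even.

### A. From Polynomials to Waveforms

Let $\chi_A$ be the convolution of $1_{[-A,A]}$ with the probability density proportional to $\operatorname{sinc}^{2\lceil L\rceil}(t/(\lceil L\rceil L))$. Then $0\le\chi_A\le1$, and the spectrum of $\chi_A$ lies in $[-1/L,1/L]$. The density is at most $(L^2/|t|)^{2\lceil L\rceil}$. Hence, for large $L$,
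$$|\chi_A(t)-1_{[-A,A]}(t)|\le\varepsilon d^{-3}\quad\text{whenever } d=\big||t|-A\big|\ge L^3.\tag{3}$$

**Lemma 1.** *Let $(\mathbf V,\mathbf W)\in\mathcal P_n^M\times\mathcal P_n^N$ be random, with $\|\mathbf V\|\le\frac12$ and $|W_i|=|(\mathbf G\mathbf V)_i|+O(\varepsilon)$ everywhere. Let a bounded vector $\mathbf a\in\mathbb C^d$, with $d=O(n)$, and a label $B$ of entropy $O(n\log n)$ be jointly distributed with it. Suppose that any two realizations with the same label satisfy*
$$\|\mathbf a-\mathbf a'\|\le n^{O(1)}\big(\|\mathbf H(\mathbf W-\mathbf W')+\mathbf F(\mathbf V-\mathbf V')\|_2+P^{-1/2}\big).\tag{4}$$
*Then $C(P)\ge\frac1n\big(h(\mathbf a)+d\log P\big)-O(\log\log P)$. If $\mathbf V$ is fixed, this holds with deterministic $\mathbf x$.*

*Proof:* Put $T_0=\lceil n(1+4/L)\rceil$ and $A=T_0/2+L^3$. Send independent bursts $\chi_A(t)\,(\mathbf V,\mathbf W)(2\pi t/T_0)$, spaced $\lceil T_0+4L^3\rceil$ apart. Their sum $(\mathbf x,\tilde{\mathbf w})$ lies in the band, and (3) gives $|\tilde w_i|=|(\mathbf G\mathbf x)_i|+O(\varepsilon)$. Choose $\theta_i$ so that $w_i$ has the argument of $\tilde w_i$. Then $\mathbf w-\tilde{\mathbf w}=O(\varepsilon)$, so (1) holds for small $c_0$.

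The $T_0$ central samples of a burst give $\mathbf H\mathbf W+\mathbf F\mathbf V$ with mean-square error $O(1/P)$, on average over the bursts. Given $B$, choose the realization nearest to these samples. By (4), this estimates $\mathbf a$ with mean-square error $n^{O(1)}/P$. The Gaussian bound on the entropy of the error shows that the mutual information per burst is at least
$$h(\mathbf a)+d\log P-O(n\log n)-H(B).$$
Each burst occupies time $n(1+O(1/L))$. ∎

### B. Factoring a Nearly Constant Polynomial

**Lemma 2.** *Fix integers $1\le k\le\kappa\le m-k$. There are polynomials with $a_0(\zeta)b_0(\zeta)=1-\zeta^m$ for which the following holds uniformly in $q$, where $n=mq$. Every $\delta=\sum_{\nu=1}^n\delta_\nu z^\nu$ with sufficiently small $\|\delta\|_1$ gives a factorization*
$$1-z^n+\delta=\hat a\hat b,\qquad \hat a(0)=\hat b(0)=1,\quad\deg\hat a\le\kappa q,\quad\deg\hat b\le(m-\kappa)q.$$
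*The factors are holomorphic and $\ell^1$-Lipschitz in $\delta$, and equal $a_0(z^q),b_0(z^q)$ at $\delta=0$. If only the top $kq$ coefficients of $\delta$ vary, the map from them to $(\hat a_1,\dots,\hat a_{kq})$ is bi-Lipschitz in $\ell^1$.*

*Proof:* Let $a_0$ vanish on a set $\Omega$ of $\kappa$ roots of $1-\zeta^m$, with $a_0(0)=1$. Separate the exponents by their residues modulo $q$. The linearized equation then becomes $q$ copies of
$$b_0A+a_0B=C,\qquad\deg A<\kappa,\quad\deg B<m-\kappa,\quad \deg C<m.$$
This system is invertible because $a_0$ and $b_0$ are coprime. Since $\ell^1$ is a Banach algebra, the inverse function theorem gives the factorization with constants independent of $q$. The derivative at $\delta$ differs from that at $0$ by $O(\|\delta\|_1)$.

It remains to choose $\Omega$ so that the top $k$ coefficients of $C$ are determined by the bottom $k$ coefficients of $A$. By partial fractions, the coefficient of $\zeta^l$ in $A/a_0$ is $\frac1m\sum_{\omega\in\Omega}C(\omega)\omega^{-l}$. So we need
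$$\det\Big(\sum_{\omega\in\Omega}\omega^{-i-l-1}\Big)_{0\le i,l<k}\ne0 .$$
By the Cauchy–Binet formula, this determinant is the sum, over the $k$-subsets of $\Omega$, of a nowhere zero function of the subset. Gottlieb's theorem [15] states that, for $k\le\kappa\le m-k$, a function on the $k$-subsets of an $m$-set whose sum inside every $\kappa$-subset vanishes is identically zero. Hence a suitable $\Omega$ exists. ∎

We apply the lemma as follows. Put $\tau=k/m$, fix $\lambda\in[1-\tau,1]$, and define $R$ by $R^{\lambda n}=1/\varepsilon$. Start from a polynomial $\delta^0$ with $\|\delta^0\|_1=O(n^{-9})$. To each of its top $\tau n$ coefficients $\delta^0_\nu$, add an independent variable that is uniform on the disc of radius $n^{-10}\min(1,\varepsilon R^\nu)$. Factor as in Lemma 2, and set $a(z)=\hat a(z/R)$ and $b(z)=\hat b(z/R)$. On the unit circle,
$$ab=1+\delta^0(z/R)+O(\varepsilon),\qquad \|a-1\|_1+\|b-1\|_1=O(n^{-9}).\tag{5}$$
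The bi-Lipschitz map changes entropy by $O(n)$. Summing the logarithms of the areas of the discs and of the scalings $R^{-2\nu}$ gives
$$h(a_1,\dots,a_{\tau n})\ge-\frac{nL}{\lambda}\big[(\lambda-1+\tau)^2+\tau^2\big]-O(n\log n).\tag{6}$$

### C. Achievability in Theorem 1

Fix $\mathbf x_0\neq0$ with $\|\mathbf x_0\|\le\frac14$, and put $\mathbf u=\mathbf G\mathbf x_0$. For almost all channels, every $u_i\ne0$ and the real-linear map
$$(\boldsymbol\xi,\boldsymbol\phi)\in\mathbb C^M\times\mathbb R^N\ \mapsto\ (\mathbf F+\mathbf H\mathbf G)\boldsymbol\xi+\mathrm j\mathbf H\operatorname{diag}(\mathbf u)\boldsymbol\phi\tag{7}$$
is injective. Indeed, injectivity is the nonvanishing of a polynomial. It holds when $\mathbf F+\mathbf H\mathbf G$ is the inclusion of the first $M$ coordinates and the columns of $\mathbf H\operatorname{diag}(\mathbf u)$ are real-independent vectors in the other $K-M$ coordinates.

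Take $m=2$, $k=\kappa=1$ and $\lambda=\sqrt{(M+N)/(2N)}$. With $z=e^{\mathrm j\varphi}$, let
$$\mathbf V=\mathbf x_0+\sum_{1\le|\nu|\le n/2}\mathbf v_\nu z^\nu,$$
where the entries of the $\mathbf v_\nu$ are independent and uniform on discs of radius $n^{-10}R^{-|\nu|}$. Their joint entropy is $-MnL/(2\lambda)-O(n\log n)$.

Let $U_i=(\mathbf G\mathbf V)_i$. In the Banach algebra with norm $\sum|f_\nu|R^{|\nu|}$, we have $U_i/u_i=1+O(n^{-9})$. Write
$$\log|U_i/u_i|^2=2\gamma_i+g_i+\bar g_i,$$
where $\gamma_i$ is constant and $g_i$ has only positive harmonics. Put $p_i=e^{g_i}$, so that $|U_i|=|u_i|e^{\gamma_i}|p_i|$. Then $p_i$ is a constant multiple of $|U_i|^2e^{-\bar g_i}$, so it is a polynomial of degree at most $n$.

Apply Section V-B independently for each $i$, with $\delta^0(z)=p_i(Rz)-1$, and set
$$W_i=u_ie^{\gamma_i}a_i\bar b_i\in\mathcal P_n .$$
By (5), $|W_i|=|U_i|+O(\varepsilon)$. Let $\mathbf a$ consist of the $\mathbf v_\nu$ and the nonconstant coefficients of the $a_i$. Thus $d=(M+N/2)n$.

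At every $\varphi$, the point $(\mathbf V,\mathbf W)$ is within $O(n^{-9})$ of $(\mathbf x_0,\mathbf u)$. It is also within $O(\varepsilon)$ of the manifold $\{|w_i|=|(\mathbf G\mathbf x)_i|\text{ for all }i\}$. By (7), the map $\mathbf H\mathbf w+\mathbf F\mathbf x$ is bi-Lipschitz on this manifold near $(\mathbf x_0,\mathbf u)$. Moreover, $\log a_i$ is the positive-harmonic part of $\log(W_i/u_i)$, so $a_i$ is an $L^2$-Lipschitz function of $W_i$. Hence (4) holds without a label.

Lemma 1, (6) and $\log P=2L+O(1)$ give the DoF
$$M+N-\frac{M+N}{4\lambda}-\frac{N\lambda}2=M+N-\sqrt{N(M+N)/2}.$$

### D. Achievability in Theorem 2

Here the elements must be placed at frequency offsets that the receiver can separate. Let $\mathbf h_i$ be the columns of $\mathbf H$.

**Lemma 3.** *Let $2k\le m$ and $kN\le Km$. There are integers $o_i\in[0,m-2k]$ such that, for almost all $\mathbf H$, the map*
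$$(\psi_i)_{i=1}^N\mapsto\Big(\sum_i\mathbf h_i\zeta^{o_i}\psi_i,\ \sum_i\bar{\mathbf h}_i\zeta^{m-2k-o_i}\psi_i\Big)$$
*is injective on tuples of polynomials of degree less than $2k$.*

*Proof:* The minors are polynomials in $\mathbf h_i$ and $\bar{\mathbf h}_i$. So it suffices to give one example in which these are replaced by independent vectors.

View the $2K$ output polynomials as rows of $m$ cells, taken alternately from the two sums. Join the rows end to end, and give the elements consecutive intervals of $2k$ cells.

- If an interval lies in one row, connect its element to that row alone, and choose $o_i$ so that $\psi_i$ occupies the interval.
- If an interval straddles two rows, connect its element to both. Place $\psi_i$ at the high end of the first row and at the low end of the second. This is possible because the two shifts add up to $m-2k$.

Each coefficient now appears in exactly one cell of its own interval, and we assign that cell to it. For a straddling element, call the coefficients assigned to the first row *high* and the others *low*.

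A high coefficient appears in one more cell, which lies after its interval. If that cell is assigned, it belongs to a non-straddling element or to a high coefficient of a later element. Symmetrically, a low coefficient leads only to a non-straddling element or to a low coefficient of an earlier one. There are no cycles, so the submatrix of assigned cells is triangular after reordering, with a nonzero diagonal. ∎

Fix a rational $\tau=k/m\in(0,\min(\frac12,K/N)]$, take $q$ even, and put $\lambda=\sqrt{\tau^2+(1-\tau)^2}$. Let $\mathbf V=\mathbf x_0$, with all $u_i\ne0$. For element $i$, apply Section V-B independently, with $\delta^0=0$ and $\kappa=m-k-o_i$. Set
$$W_i=|u_i|\,z^{(k+o_i)q-n/2}a_i\bar b_i\in\mathcal P_n .$$
Let $\mathbf a$ consist of coefficients $1,\dots,kq$ of all the $a_i$.

Put $g=\lceil20\log n/\log R\rceil=O(n\log n/L)$. The label $B$ quantizes, with precision $P^{-1/2}$, the coefficients of the $a_i$ with indices $q,2q,\dots,kq$ and with indices in $(kq,kq+g]$. Its entropy is $O(n\log n)$.

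Take two realizations with the same label, and put $d_i=a_i-a_i'$. By (5),
$$a_i\bar b_i-a_i'\bar b_i'=d_i-\bar d_i+O(n^{-9}|d_i|+\varepsilon).$$
Let $d_i^\circ$ be the part of $d_i$ with indices below $kq$ and not divisible by $q$. By Lemma 2, the coefficients of $d_i$ beyond $kq+g$ have total size $O(R^{-g})\sum_{\nu\le kq}|d_{i,\nu}|$. Therefore
$$\|d_i-d_i^\circ\|_2\le n^{-18}\|d_i^\circ\|_2+n^{O(1)}P^{-1/2}.$$
Now separate
$$\sum_i\mathbf h_i|u_i|z^{(k+o_i)q}\big(d_i^\circ-\overline{d_i^\circ}\big)$$
and $z^n$ times its conjugate by residues modulo $q$. Up to signs and the factors $|u_i|$, each nonzero residue gives a copy of the fixed injective map of Lemma 3. The norm of this sum is thus at least a constant times $\max_i\|d_i^\circ\|_2$, which proves (4).

By (6), $h(\mathbf a)\ge-2NnL(\lambda-1+\tau)-O(n\log n)$. Lemma 1 then gives the DoF $N[\tau-\beta(\lambda-1+\tau)]$. This is the objective in (2) at $d=N\tau$. The supremum over rational $\tau$ is $D_\beta(N,K)$.

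## VI. Conclusions

Modulating an RIS does increase the DoF per unit bandwidth, but by less than the discrete-time model predicts. The gain depends on the leakage that is tolerated, and it vanishes for strictly band-limited emissions. This paper gives the exact DoF of joint transmission for leakage at the noise level and $K\ge M+N/2$, and the exact DoF of a data-carrying surface for all $N$, $K$ and $\beta\ge1$.

Outside the regime of Theorem 1 and Corollary 1, we have only bounds for joint transmission. Masks with $\beta<1$ and the multiple access model are not treated.

## Appendix A: An Energy Inequality for Zeros

### A. Setting

Let $Z$ be a set of $m$ complex points, called zeros, and let $A\subseteq Z$. Let $\mathcal T$ be a set of sample points, divided into *sites* of $m+1$ points. Each site has one distinguished point. Let $\Lambda\ge\max(m+1,|\mathcal T|)$ exceed a suitable absolute constant. We assume the following.

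1. All points have modulus at most $\Lambda$. Each sample point is at distance at least $1/\Lambda$ from every other point of $Z\cup\mathcal T$. The diameter of a site is at most $1/(4m)$ times its distance to $Z$ and to the other sites.
2. A rooted spanning tree on $Z$ has edge weights $d_e\in(0,1]$. If $d(\zeta,\zeta')$ is the largest weight on the path from $\zeta$ to $\zeta'$, then $\Lambda^{-1}d(\zeta,\zeta')\le|\zeta-\zeta'|\le\Lambda d(\zeta,\zeta')$.
3. Weights $\varpi_t\in(0,\Lambda]$ are given on $\mathcal T$ and are constant on each site.

For a displacement $\xi\in\mathbb C^Z$, put $\ell_t(\xi)=\sum_{\zeta\in Z}\xi_\zeta/(t-\zeta)$. Let $\ell_t^A$ be the same sum over $A$. For $\varepsilon=e^{-L}\le1$ and $s\in[0,1]$, define the Hermitian forms
$$X_0=|\xi_{\rm root}|^2+\sum_{e=\zeta\zeta'}\frac{|\xi_\zeta-\xi_{\zeta'}|^2}{d_e^2},\qquad X_1=X_0+\sum_{t\in\mathcal T}\frac{\varpi_t^2|\ell_t|^2}{\varepsilon^2},\qquad Y_s=\sum_{t\text{ distinguished}}\frac{\varpi_t^2|\ell^A_t|^2}{\varepsilon^{2s}},$$
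and the numbers
$$\Delta=\frac12\log\frac{\det X_1}{\det X_0},\qquad\Delta_s=\frac12\log\frac{\det(X_1+Y_s)}{\det X_0}.$$
In Appendix B, $\Delta$ will bound the log-number of envelopes. The difference $\Delta_s-\Delta$ will bound the log-number of waveforms with a given envelope, at resolution $\varepsilon^s$.

For $0<r\le1$, an *$r$-cluster* is a component of the forest of edges with weight less than $r$. Let $k_r(S)$ be the number of $r$-clusters that meet $S\subseteq Z$. Define $\omega(S)$ by
$$\log\frac1{\omega(S)}=\int_0^1\big(|S|-k_r(S)\big)\frac{dr}r.\tag{8}$$
For $Q\subseteq\mathcal T$ with $|Q|=|S|$, let $\mathcal C(S,Q)=|\det(1/(t-\zeta))_{t\in Q,\zeta\in S}|$. By Cauchy's formula, this is the product of the distances within $S$ and within $Q$, divided by the product of the distances between $S$ and $Q$. Write $\varpi(Q)=\prod_{t\in Q}\varpi_t$.

### B. Evaluation of the Determinants

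**Lemma 4.** *Up to errors $O(m\log\Lambda)$,*
$$\Delta=\max_{S,Q}\log\big[\varepsilon^{-|S|}\mathcal C(S,Q)\,\omega(S)\,\varpi(Q)\big],\tag{9}$$
$$\Delta_s\le\max\log\big[\varepsilon^{-s|S_a|-|S_b|}\mathcal C(S_a,Q_a)\,\mathcal C(S_b,Q_b)\,\omega(S_a\cup S_b)\,\varpi(Q_a)\varpi(Q_b)\big].\tag{10}$$
*In (10), $S_a$ and $S_b$ are disjoint, and $Q_a$ consists of distinguished points.*

*Proof:* *Upper bounds.* An $X_0$-orthonormal basis consists of the constant vector, with weight $1$, and the vectors $d_e1_{\text{below }e}$, with weights $d_e$. The basis vectors of weight at least $r$ are constant on $r$-clusters. Hence a nonzero minor of the basis matrix on the rows $S$ uses at most $k_r(S)$ of them. By (8) and Hadamard's inequality, such a minor has modulus at most $m^{m/2}\omega(S)$.

In this basis, $e^{2\Delta_s}$ is the sum of the squared minors of the matrix whose rows are the weighted functionals $\ell_t$ and $\ell_t^A$. Expand each minor by Cauchy–Binet over subsets of $Z$, and then by Laplace along the rows $\ell_t^A$. There are $\Lambda^{O(m)}$ terms in all. This gives (10) and the upper bound in (9).

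*Lower bound: tight clusters.* For a cluster $C$, let $b_C$ be the largest weight inside it, or $0$ for a singleton. Let $g_C$ be the smallest weight leaving it, or $1$ for $C=Z$. There are at most $2m$ clusters, and any two are nested or disjoint. Since $C$ is an $r$-cluster exactly when $b_C<r\le g_C$,
$$\omega(S)=\prod_{\zeta\in S}g_{\{\zeta\}}\prod_{|C|\ge2,\ C\cap S\ne\emptyset}\frac{g_C}{b_C}.$$
Call $C$ *tight* if $g_C\ge\Lambda^{12}b_C$. Deleting the factors of the other clusters changes this product by $\Lambda^{O(m)}$. From now on we consider only tight clusters that meet $S$. The *children* of such a cluster are the maximal ones properly inside it. A child $C'$ of $C$ has $g_{C'}\le b_C$.

Let $\bar e_C$ be the average of the coordinate vectors $e_\zeta$, $\zeta\in C$. Its $X_0$-norm is at most $\sqrt m/g_C$. Let $\iota_C$ be contraction with the functional $\sum_{\zeta\in C}\xi_\zeta$. Apply the operators $\bar e_C\wedge\iota_C$ to $\bigwedge_{\zeta\in S}e_\zeta$ for all nonsingleton $C$, smaller clusters first. Call the result $\Xi$.

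By induction, the factor supported on $C$ has the form $\bar e_C\wedge\Xi_C$ with $\iota_C\Xi_C=0$. So each contraction removes the vector $\bar e_{C'}$ of one child. Thus $\Xi$ is a sum of at most $m^m$ wedges of the vectors $\bar e_C$, each wedge omitting one child of every nonsingleton cluster. It follows that
$$\|\Xi\|_{X_0}\le\Lambda^{O(m)}/\omega(S).$$
We claim that
$$\Big|\Big(\bigwedge_{t\in Q}\ell_t\Big)(\Xi)\Big|\ge\tfrac12\,\mathcal C(S,Q).\tag{11}$$
The left side, multiplied by $\varepsilon^{-|S|}\varpi(Q)$, is at most $e^\Delta\|\Xi\|_{X_0}$. So (11) completes the proof.

*Proof of (11).* Regard $\mathcal D_0=\det(1/(t-z_\zeta))$ as a function of free nodes $z_\zeta$, $\zeta\in S$. On such functions, the operator for $C$ replaces one node indexed by $S\cap C$ with a point of $C$, averages over that point, and sums over the node. The left side of (11) is obtained by applying these operators to $\mathcal D_0$, larger clusters first, and then setting $z_\zeta=\zeta$.

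About a point of each $C$, take discs $D_C^+$ and $D_C^-$ of radii $\rho_C=\Lambda^{-5}g_C$ and $\Lambda^{-5}\rho_C$. The disc $D_C^-$ contains $C$, and it contains $D_{C'}^+$ for each child $C'$.

At each stage, the maximal unprocessed clusters partition $S$. We show by induction that the current function is $\mathcal D=\mathcal D_0e^\Psi$, where $\Psi$ has these properties:

- it is holomorphic when the nodes of each part $C$ range over $D_C^+$;
- it is symmetric in the nodes of each part;
- its modulus is at most $\Lambda^{-2}$ times the number of steps taken.

Divide $\mathcal D$ by the Vandermonde determinants of the parts, and call the quotient $\tilde{\mathcal D}$. Each remaining factor in Cauchy's formula varies by a relative amount $O(\Lambda^{-4})$, and there are at most $2\Lambda^2$ factors. So $|\tilde{\mathcal D}|$ varies by a factor of at most $2$.

Process a part $C$ with nodes $z_1,\dots,z_k$, keeping the other nodes fixed. For $z_0\in C$, the difference $\sum_{i=1}^k\mathcal D(z_i\to z_0)-\mathcal D$ is alternating in $z_0,\dots,z_k$. Dividing it by $\mathcal D$ gives $\pm\prod_{i=1}^k(z_0-z_i)\,J/\tilde{\mathcal D}$, where
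$$J=\sum_{i=0}^k\frac{\tilde{\mathcal D}(z_0,\dots,z_k\text{ with }z_i\text{ omitted})}{\prod_{l\ne i}(z_i-z_l)}$$
is holomorphic. Apply the maximum principle on the torus with radii $\rho_C(\frac12+\frac i{2k+2})$, $0\le i\le k$. This gives
$$|J|\le(k+1)\big((2k+2)/\rho_C\big)^k\sup|\tilde{\mathcal D}|.$$
For nodes in $D_C^-$, the relative change in $\mathcal D$ is therefore at most $2(k+1)(4(k+1)\Lambda^{-5})^k\le8\Lambda^{-3}$. This proves the induction step. There are at most $m$ steps, so (11) follows. ∎

### C. The Inequality

**Lemma 5.** *Let $\vartheta\in(0,1]$ and $\alpha,\gamma\in[0,1]$ satisfy $\vartheta(\alpha^2+\gamma^2)\le1$. Then*
$$\Delta_s-\vartheta\Delta\le mL\max(s-\vartheta\alpha,\,1-\vartheta\gamma)+O(m\log\Lambda).$$

*Proof:* Take sets attaining the maximum in (10), and put $S_*=S_a\cup S_b$. Move the points of $Q_a$ within their sites so that they avoid $Q_b$. By assumption 1, this changes $\mathcal C(S_a,Q_a)$ by a factor $e^{O(m)}$.

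Pair $S_a$ with $Q_a$ and $S_b$ with $Q_b$. Keep each pair independently, with probability $\alpha$ in the first group and $\gamma$ in the second. This gives random sets $S$ and $Q$. Let $p_x$ be the probability that the point $x$ is kept. We bound $\Delta$ from below by the expectation of the expression in (9).

For charges $q$, put $\mathcal E(q)=\sum_{x\ne y}q_xq_y\log|x-y|$. Then $\mathcal E(1_S-1_Q)=2\log\mathcal C(S,Q)$. Let $q_a=1_{S_a}-1_{Q_a}$ and $q_b=1_{S_b}-1_{Q_b}$. Only the two points of a pair are dependent, so
$$2\,\mathbb E\log\mathcal C(S,Q)=\mathcal E(\alpha q_a+\gamma q_b)+O(m\log\Lambda).$$

Smear each charge over a circle of radius $r_x$. Here $r_x$ is half the distance from $x$ to the nearest other point of $S_*\cup Q_a\cup Q_b$, capped at $\frac12$. The logarithmic energy of the smeared charges is
$$\mathcal I(q)=-\mathcal E(q)-\sum_xq_x^2\log r_x .$$
A compactly supported signed measure of total mass zero and finite energy has nonnegative logarithmic energy [16, Lemma I.1.8]. By the Cauchy–Schwarz inequality,
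$$\vartheta\,\mathcal I(\alpha q_a+\gamma q_b)\le\mathcal I(q_a)+\mathcal I(q_b).$$
For $\zeta\in S_*$, let $d_\zeta$ be the least value of $d(\zeta,\zeta')$ over the other $\zeta'\in S_*$, or $1$ if there is none. Then $r_\zeta\ge d_\zeta/(2\Lambda)$. For sample points, $r_t\ge1/(2\Lambda)$. Hence
$$\vartheta\,\mathbb E\log\mathcal C(S,Q)\ge\log\big[\mathcal C(S_a,Q_a)\mathcal C(S_b,Q_b)\big]-\frac12\sum_{\zeta\in S_*}(1-\vartheta p_\zeta^2)\log\frac1{d_\zeta}-O(m\log\Lambda).$$

The factor $\omega$ pays for the middle term. By (8), the quantity
$$\vartheta\,\mathbb E\log\omega(S)-\log\omega(S_*)-\frac12\sum_{\zeta\in S_*}(1-\vartheta p_\zeta^2)\log\frac1{d_\zeta}$$
is the integral, against $dr/r$, of a sum over the $r$-clusters. A cluster with at most one point of $S_*$ contributes zero. A cluster with $j\ge2$ such points contributes
$$(1-\vartheta)\Big(\frac j2-1\Big)+\vartheta\Big[\frac12\sum(1-p_\zeta)^2-\prod(1-p_\zeta)\Big]\ \ge0,$$
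where the sum and product run over those points.

Also, $\vartheta\,\mathbb E\log\varpi(Q)\ge\log[\varpi(Q_a)\varpi(Q_b)]-m\log\Lambda$. Comparing (9) with (10) now leaves only the powers of $\varepsilon$:
$$\Delta_s-\vartheta\Delta\le L\big[(s-\vartheta\alpha)|S_a|+(1-\vartheta\gamma)|S_b|\big]+O(m\log\Lambda).$$
Finally, $|S_a|+|S_b|\le m$. ∎

For $s\in[0,1]$, define
$$E(s)=\tfrac12\big(1+s-\sqrt{1+2s-s^2}\big).$$
Then $(s-E)^2+(1-E)^2=1$ and $0\le E\le s^2/2$. With $\vartheta=1$, $\alpha=s-E$ and $\gamma=1-E$, the maximum in Lemma 5 equals $E(s)$.

## Appendix B: Counting Waveforms with Nearly Equal Envelopes

### A. A Covering Lemma

**Lemma 6.** *Let $\Phi=(\Phi_0,\Phi_1)$ be a polynomial map on $\mathbb C^d$. Let $d$, the degree, and the number of components be at most $\Lambda$, where $\Lambda\ge2$. Suppose that $\Phi_0$ contains an invertible linear map and that $\Phi_1$ is real on $\mathbb R^d$. Put $X=(d\Phi_0)^*d\Phi_0$ and $Y=(d\Phi_1)^*d\Phi_1$.*

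*Let $\|\Phi_0\|\le\Lambda$ on $\mathcal X\subseteq\mathbb R^d$. Suppose that $\det(X+Y)\le\Gamma^2\det X$ at every point whose image is within $1/\Lambda$ of $\Phi(\mathcal X)$. Then $\Phi_1(\mathcal X)$ has a $1$-net of size $\Lambda^{O(d)}\Gamma$.*

*Proof:* Take points of $\mathcal X$ whose $\Phi_1$-images are $1$-separated. The balls of radius $1/\Lambda$ about their $\Phi$-images are disjoint. Lelong's inequality [13] states that a $d$-dimensional complex analytic subset of a ball of radius $r$, passing through the center, has volume at least $\pi^dr^{2d}/d!$. Apply this to the closed submanifold $\Phi(\mathbb C^d)$. If $\Omega$ is the preimage of the balls, the number of points is at most $\Lambda^{O(d)}\int_\Omega\det(X+Y)$.

Put $B=d\Phi_1X^{-1}(d\Phi_1)^*$, so that $\det(X+Y)=\det X\det(I+B)$. The real map $(\operatorname{Re}\Phi_0,\operatorname{Im}\Phi_0,\operatorname{Im}\Phi_1)$ has Gram determinant $(\det X)^2\det(I+\operatorname{Re}B)$. Since $\operatorname{Re}B\succeq B/2$ and $B$ has rank at most $d$, the square root of this Gram determinant is at least $2^{-d/2}\det(X+Y)/\Gamma$.

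That square root is at most the sum of the moduli of $\Lambda^{O(d)}$ Jacobian minors. All components of the real map are $O(\Lambda)$ on $\Omega$. By the area formula and Bézout's theorem, each minor has integral at most $\Lambda^{O(d)}$. ∎

We use two standard facts about the ratio $\det(X+Y)/\det X$. It is decreasing in $X$ and increasing in $Y$. If $Y\preceq bX$, then restriction to a subspace of codimension $k$ reduces it by a factor of at most $(1+b)^k$, by eigenvalue interlacing.

### B. The Count

**Lemma 7.** *Let $\varepsilon=e^{-L}$, let $n\sim L^4$ be even, and let $\eta=\varepsilon^s$ with $s\in[0,1]$. Fix $c$. Consider the pairs $(\mathbf V,\mathbf W)\in\mathcal P_n^M\times\mathcal P_n^N$ of supremum norm at most $n^c$ that satisfy*
$$\big\||W_i|-|(\mathbf G\mathbf V)_i|\big\|_2\le n^c\varepsilon\quad\text{for all }i.$$
*They have an $n^{O(1)}\eta$-net in supremum norm of size $\exp(2nLD+O(n\log n))$, where*

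1. *$D=NE(s)$ if $\mathbf V$ is fixed;*
2. *$D=Ms+NE(s)$ in general;*
3. *$D=D(M,N)$ if $s=1$ and any $\min(M,N)$ rows of $\mathbf G$ are independent.*

*Proof:* Put $U_i=(\mathbf G\mathbf V)_i$. Throughout, $\Lambda$ is a sufficiently large fixed power of $n$.

*Step 1: Sample points.* Given an offset $\varphi_0$, use the coordinate $z=\tan((\varphi-\varphi_0)/2)$. If $f\in\mathcal P_n$ has value $f_\infty\ne0$ at $z=\infty$, then
$$f=f_\infty\,(1+z^2)^{-n/2}\prod_{l=1}^n(z-\zeta_l).$$
We represent $f=0$ by $f_\infty=0$ and arbitrary zeros away from the sample points.

Take $n+2$ equally spaced angles, one of them at $z=\infty$. The other $n+1$ give the distinguished points $z_j$. Their sites are $\{z_j+ln^{-8}:0\le l\le2n\}$. The values $f(z_j)$ determine $f$ with error amplification $n^{O(1)}$, because the alternating sum of all $n+2$ values is zero.

For a uniform $\varphi_0$, with probability $1-O(1/n)$, all zeros of the $U_i$ and $W_i$ are at chordal distance at least $n^{-3}$ from the $n+2$ points. By Markov's inequality, with probability at least $\frac12$,
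$$\big||W_i(t)|-|U_i(t)|\big|\le n^{O(1)}\varepsilon\quad\text{at all sample points }t.\tag{12}$$
Choose an offset with both properties and round it to a multiple of $\varepsilon$. Both properties persist, up to constants and factors $n^{O(1)}$. There are $O(1/\varepsilon)$ rounded offsets, which is negligible, so we fix one.

Finally, move the zeros of each polynomial by $n^{O(1)}e^{-n^2}$ so that the $m=2n$ points $Z=\{\zeta_l,\bar\zeta_l\}$ are $e^{-n^2}$-separated. This changes the polynomial by at most $\varepsilon$. Put $A=\{\zeta_l\}$.

*Step 2: Classes.* Assign the following data to each such polynomial $f$.

- A minimum spanning tree of the labeled set $Z$. Its weights are the edge lengths, rounded up to powers of two and capped at $1$.
- For each site, the least $\varpi\in\{\varepsilon,2\varepsilon,4\varepsilon,\dots\}$ with $\varpi\ge|f(z_j)|$. Call the site *active* if $\varpi>\varepsilon$.
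- The integer part of $\Delta$, computed as in Appendix A using only the active sites.

The assumptions of Appendix A hold. These data define $e^{O(n\log n)}$ classes. Fix a class, and write $\Delta$ for its third datum.

Parametrize $f$ by the real and imaginary parts of $f_\infty$ and the $\zeta_l$. After complexification, $f_\infty,\bar f_\infty,\zeta_l,\bar\zeta_l$ become independent coordinates. Write $\tilde f$ for the resulting extension of $\bar f$. Let the map $\Phi^f$ consist of:

- the coordinates $f_\infty$ and $\bar f_\infty$;
- the root of the tree, and the differences $(\zeta-\zeta')/d_e$ along its edges;
- the values $f(t)/\varpi_t$ and $\tilde f(t)/\varpi_t$ at all sample points.

This map is bounded by $n^{O(1)}$ on the class.

Suppose that $\Phi^f$ moves by at most $1/\Lambda$ from a member of the class. Every distance involving a zero then changes by a factor $1+O(1/m)$. The assumptions of Appendix A still hold, and by (9) the value of $\Delta$ changes by $O(n\log n)$. On active sites, $|f|$ and $|\tilde f|$ remain within constant factors of $\varpi_t$. With $f_\infty$ and $\bar f_\infty$ held fixed, the differentials there are
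$$df=-f\ell_t^A,\qquad d\tilde f=-\tilde f(\ell_t-\ell_t^A),\qquad d(f\tilde f)=-f\tilde f\ell_t.\tag{13}$$

*Step 3: Two bounds for one class.*

(a) *The sampled envelopes $(|f(t)|)_t$ have an $O(\varepsilon)$-net of size $\exp(\Delta+O(n\log n))$.*

On inactive sites, $|f|\le2\varepsilon$. Apply Lemma 6 with $\Phi_0=\Phi^f$ and $\Phi_1=(f\tilde f(t)/(\varepsilon\varpi_t))_t$ over the active sites. Fixing $f_\infty,\bar f_\infty$ costs $e^{O(L)}$, by interlacing. By (13), the remaining determinant ratio is at most $e^{O(n)}\det X_1/\det X_0$. This proves (a).

(b) *Fix numbers $\rho_t\ge0$, and let $\mu$ be the maximum in Lemma 5. The members with $||f(t)|-\rho_t|\le n^{O(1)}\varepsilon$ for all $t$ have an $n^{O(1)}\eta$-net of size*
$$\exp\big(2nL\mu-(1-\vartheta)\Delta+O(n\log n)\big).$$

Let $\Phi_0$ consist of $\Phi^f$ and the functions $(f\tilde f(t)-\rho_t^2)/(\varepsilon\varpi_t)$ on the active sites. These are bounded by $n^{O(1)}$ on the members considered. Let $\Phi_1$ consist of the real and imaginary parts of the $f(z_j)/\eta$.

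Again fix $f_\infty,\bar f_\infty$, at cost $e^{O(L)}$. By (13), $X$ is at least a constant times $X_1$. Also, $Y$ is at most a constant times $X+Y_s$. Here the inactive sites are absorbed by $\Phi^f$, because $\varepsilon\le\eta$. Thus the ratio is at most $e^{O(n)}\det(X_1+Y_s)/\det X_1$. Lemmas 5 and 6 prove (b).

*Step 4: The three cases.* Fix the classes of all the polynomials involved.

Case 1 follows from (12) and (b), with $\vartheta=1$ and $\mu=E(s)$.

For case 2, apply Lemma 6 to all the $W_i$ together, with the coefficients of $\mathbf V$ as further parameters. Include these coefficients in $\Phi_0$. Include their real and imaginary parts, divided by $\eta$, in $\Phi_1$. Replace $\rho_t^2$ by $U_i\tilde U_i(t)$.

We have $Y\preceq n^{O(1)}\eta^{-2}X$. Fixing $\mathbf V$ and the leading coefficients is a restriction of codimension $2Mn+O(1)$. It therefore costs a factor $\exp(2MnsL+O(n\log n))$ in $\Gamma$. On the remaining subspace the forms split over $i$, and each summand is bounded as in (b).

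For case 3, first let $N\ge M$. Put
$$\vartheta=\frac N{M+N},\qquad\alpha=\gamma=(2\vartheta)^{-1/2},\qquad\text{so that }\mu=1-\sqrt{\vartheta/2}.$$
Let $\Delta^{(i)}$ be the smaller of the class values of $U_i$ and $W_i$. Order the elements so that $\Delta^{(1)}\le\dots\le\Delta^{(N)}$.

For $i\le M$, describe the sampled envelope by (a), using whichever of $U_i,W_i$ has the smaller value. By (12), this describes both envelopes. Then describe $U_i$ by (b). These $M$ descriptions determine $\mathbf V$, and hence every $U_i$, to within $n^{O(1)}\varepsilon$. Finally, describe every $W_i$ by (b). Up to $O(n\log n)$, the logarithm of the number of descriptions is at most
$$2nL(M+N)\mu+\vartheta\sum_{i\le M}\Delta^{(i)}-(1-\vartheta)\sum_{i\le N}\Delta^{(i)}.$$
The first sum is at most $M/N$ times the second, and $\vartheta M/N=1-\vartheta$. So the last two terms have a nonpositive total. Moreover, $(M+N)\mu=D(M,N)$.

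If $N<M$, apply the case just proved to $(\mathbf G\mathbf V,\mathbf W)$, which gives the exponent $N$. Cover the other $M-N$ components of $\mathbf V$ by a grid, which adds $M-N$. ∎

## Appendix C: Proof of the Converses

### A. Localization in Time

Put $\varepsilon=P^{-\beta/2}$, $L=\log(1/\varepsilon)$ and $\eta=\varepsilon^s$, with $0\le s\le1/\beta$. Write $\mathbf v=\Pi\mathbf x$ and $\mathbf f=\Pi\mathbf w$. Divide the period into windows of length $T_0=\lceil L^4\rceil$. The remainder is negligible as $T\to\infty$.

With time measured from its center, call a window *good* if
$$\int_{\mathbb R}\frac{\|\mathbf v\|^2+\|\mathbf f\|^2+\varepsilon^{-2}\big(\|\mathbf x-\mathbf v\|^2+\|\mathbf w-\mathbf f\|^2\big)}{(1+|t|/T_0)^2}\,dt\le LT_0 .$$
The weights of all the windows have a bounded sum. By (1) and Markov's inequality, the expected fraction of bad windows is $O(1/L)$.

In a good window, convolution with a Schwartz reproducing kernel gives $\|\mathbf v(t)\|+\|\mathbf f(t)\|\le L^{O(1)}(1+|t|)$. Let $\chi=\chi_{T_0/2-L^3}$, and periodize:
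$$(\mathbf V,\mathbf W)(2\pi t/T_0)=\sum_{l\in\mathbb Z}(\chi\mathbf v,\chi\mathbf f)(t+lT_0).$$
The components lie in $\mathcal P_n$ with $n=T_0(1+O(1/L))$. By (3), they differ from $(\chi\mathbf v,\chi\mathbf f)$ by at most $n^{O(1)}\varepsilon$ on the window. Since $|w_i|=|(\mathbf G\mathbf x)_i|$, the pair satisfies the hypotheses of Lemma 7. If $\mathbf x$ is deterministic, so is $\mathbf V$.

Give each good window the label of its net point, and each bad window a special label. On all but an $O(1/L)$ fraction of a window, $\chi\ge\frac12$. There, the label of a good window determines $(\mathbf v,\mathbf f)$ to within $n^{O(1)}\eta$.

### B. Bounding the Mutual Information

Let $B$ be the collection of labels. Then
$$I(\mathbf x,\boldsymbol\theta;\mathbf Y)\le H(B)+\sum_t\big[h(\mathbf Y_t\mid B)-h(\mathbf Z_t)\big].$$
By Lemma 7, $H(B)/T\le2LD+O(\log L)$. A sample described by its label contributes at most $K\log(1+n^{O(1)}P\eta^2)$.

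The other samples form an expected fraction $p=O(1/L)$. Their total expected signal energy is $O(PT)$, by Parseval's identity. By concavity, they contribute at most $TpK\log(1+O(P/p))=O(T)$. Therefore
$$C(P)\le\big[\beta D+K(1-\beta s)\big]\log P+O(\log\log P).\tag{14}$$

Taking $\beta=s=1$ and case 3 of Lemma 7 proves the converse of Theorem 1.

### C. Optimizing the Resolution

Put $c(\tau)=\sqrt{\tau^2+(1-\tau)^2}-(1-\tau)$. The vector $(s-E(s),1-E(s))$ is a unit vector, so the Cauchy–Schwarz inequality gives
$$E(s)=\max_{0\le\tau\le1/2}\,[s\tau-c(\tau)].$$
The function $c$ is convex and increasing on $[0,\frac12]$. By the minimax theorem,
$$\min_{0\le s\le1/\beta}\big[\beta NE(s)+K(1-\beta s)\big]=\max_{0\le\tau\le1/2}\big[\min(N\tau,K)-\beta Nc(\tau)\big]=D_\beta(N,K).$$

Together with (14), case 1 of Lemma 7 proves the converse of Theorem 2. Case 2 gives the bound $M+D_\beta(N,K-M)$ in Theorem 3. Taking $s=1/\beta$ and using $E(s)\le s^2/2$ gives $D_\beta\le N/(2\beta)$.

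Finally, let $N\ge2K$, and let $d$ be optimal in (2) for $D_\beta(N,K-M)$. Then $d+M$ is feasible for $D_\beta(N,K)$. Since $c'(\tau)\le2\tau\le2K/N$ in this range,
$$D_\beta(N,K)\ge D_\beta(N,K-M)+M-2\beta MK/N .$$
This completes the proof of Theorem 3. ∎
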